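\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bbp}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\ddt}{\frac{\rd}{\rd t}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title[The threshold for large data in fractional Euler--alignment]{The sharp threshold for large-data regularity in the low Mach number limit of the periodic fractional Euler--alignment system}
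\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compressible Euler--alignment system with pressure and alignment of order $2\alpha$, $0<\alpha<1$, on an arbitrary flat torus, at small Mach number and for ill-prepared data of any size. In this setting sound waves do not disperse. They survive the limit, steepen, and are scattered by the incompressible flow. We show that $\alpha=\frac12$ is the exact threshold for a large-data regularity theory that is uniform in the Mach number. For $\frac12\le\alpha<1$, the critical order included, the acoustic waves never break: in every dimension the compressible solutions obey uniform bounds as long as the incompressible flow is regular. In two dimensions this gives global smooth solutions and exponential flocking for arbitrarily large data once the Mach number is small, together with strong convergence, uniformly in time, to an explicit resonant system. For $0<\alpha<\frac12$, every nonzero acoustic wave of sufficiently large amplitude breaks, and the uniform bounds fail in finite time. The main step is an arithmetic property of lattices which turns the first-order scattering operator into a smooth forcing on each plane wave, and thereby makes the maximum principle available.
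\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euler--alignment system is the continuum counterpart of the Cucker--Smale model of flocking \cite{CS07,HT08}. We study it with a pressure and a hypersingular communication weight, in the low Mach number scaling used by Choi and Jung \cite{CJ26}:
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\T^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\frac1{\e^2}\nabla\rho^\gamma=\rho(x)\int_{\R^d}\phi(x-y)(u(y)-u(x))\rho(y)\,\rd y .
\end{aligned}
\end{equation}
Here $\T^d=\R^d/\Gamma$ is any flat torus, $d\ge2$, $\gamma\ge1$, and $0<\e\le1$ is the Mach number. The weight $\phi(x)=c_{d,\alpha}|x|^{-d-2\alpha}$, $0<\alpha<1$, is the kernel of $\Lambda^{2\alpha}=(-\Delta)^\alpha$, so the principal value integral in \eqref{main} equals $u\Lambda^{2\alpha}\rho-\Lambda^{2\alpha}(\rho u)$. We ask whether solutions of arbitrary size stay regular, uniformly in $\e$, when $\e$ is small.

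Without pressure and in one dimension, singular alignment of any order prevents singularities for periodic data away from vacuum \cite{DKRT18,ST17,ST18}. Much less is known with pressure. For large one-dimensional data, Constantin, Drivas and Shvydkoy \cite{CDS20} proved a continuation criterion when $2\alpha>\frac53$, and global regularity after adding a local viscosity. In several dimensions, global regularity is known for small perturbations of a constant state, on the torus \cite{CTT21} and in the whole space \cite{BMTX24,BTX24}. Choi and Jung \cite{CJ26} made the small-data theory on $\R^d$ uniform in $\e$, for all $0<\alpha<1$ and in $H^s$ with
\begin{equation}\label{s-ass}
s>s_\alpha:=\frac d2+\max\{1-2\alpha,0\}.
\end{equation}
They also proved convergence to the fractional incompressible Navier--Stokes system. For ill-prepared data their proof of convergence rests on the dispersion of sound waves.

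On a torus there is no dispersion. Sound waves keep an amplitude of order one and interact resonantly with each other and with the incompressible flow \cite{HMR86}. The tool for this situation is the filtering method of Schochet \cite{Sch94} and Grenier \cite{Gre97}, which was applied to the compressible Navier--Stokes equations in \cite{LM98,Gal00,Mas01,Dan02}; see \cite{MSWZ25,LL26} for recent developments. The closest earlier results are due to Masmoudi \cite{Mas01} and Danchin \cite{Dan02}. They used the fact that the resonant acoustic system consists of coupled one-dimensional viscous Burgers equations to prove that it is globally regular, and Danchin deduced global existence for large data at small Mach number whenever the incompressible solution is global.

Those results concern the Laplacian, for which the energy controls the Burgers equations. With dissipation of order $2\alpha$ the critical space for Burgers' equation is $H^{3/2-2\alpha}$, so the energy is supercritical as soon as $\alpha<\frac34$. A single fractal Burgers equation is nevertheless globally regular exactly when $\alpha\ge\frac12$ \cite{ADV07,KNS08,DDL09}, thanks to the maximum principle. The resonant system has no evident maximum principle. It contains infinitely many Burgers equations, coupled by a nonlocal first-order operator with large coefficients, and at $\alpha=\frac12$ this operator has the same order as the dissipation. We prove that the threshold $\alpha=\frac12$ survives the coupling, and that it governs \eqref{main}.

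We now state the results. Integrals over $\T^d$ are taken with respect to the normalized measure. We call $(\rho_0,u_0)$ \emph{admissible} if it is smooth, $\rho_0>0$, $\int\rho_0=1$ and $\int\rho_0u_0=0$. The last two conditions are normalizations, achieved by a rescaling and a Galilean change of frame. Let $\bbp$ be the Leray projection, and set
\[
\beta:=\min\{\alpha,1-\alpha\},\qquad N_\e(\rho,u):=\frac{\|\rho-1\|_{H^s}}\e+\|u\|_{H^s}.
\]
The estimate we aim at is the periodic form of the one in \cite{CJ26}:
\begin{equation}\label{unif}
e^{\lambda t}N_\e(\rho^\e(t),u^\e(t))^2+\int_0^te^{\lambda\tau}\Big(\frac{\|\rho^\e-1\|_{H^{s+\beta}}^2}{\e^2}+\|u^\e\|_{H^{s+\alpha}}^2\Big)\rd\tau\le C\,N_\e(\rho^\e_0,u^\e_0)^2 .
\end{equation}
The rate $\lambda>0$, and the constant $\eta_0>0$ below, depend only on $\Gamma,\alpha,\gamma,s$.

\begin{theorem}\label{thm:global}
Let $d=2$, $\frac12\le\alpha<1$, $\gamma\ge1$, and $s>1$. For every $R>0$ there exist $\e_0>0$ and $C>0$ with the following property. If $0<\e\le\e_0$ and the data are admissible with
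\[
N_\e(\rho_0^\e,u_0^\e)\le R,
\]
then \eqref{main} has a unique global smooth solution. It satisfies $\frac12\le\rho^\e\le\frac32$ and \eqref{unif} for all $t\ge0$.

If $d\ge3$ and $s>\frac d2$, the same holds provided that, in addition, $\|\bbp u_0^\e\|_{H^s}\le\eta_0$.
\end{theorem}

\begin{remark}
Since $s>\frac d2$, \eqref{unif} gives exponential flocking in $L^\infty$ at a rate independent of $\e$ and $R$. As $\eta_0$ does not depend on $R$, the theorem covers irrotational data of any size in every dimension. We take smooth data for convenience, but all constants depend on them only through the $H^s$ norm.
\end{remark}

We next describe the limit. Let $\cZ=\{k\in\R^d:k\cdot\Gamma\subset2\pi\mathbb Z\}$ be the dual lattice, and let $\cP$ be the set of its primitive vectors, $p$ and $-p$ being counted separately. Put $\omega_k=k/|k|$. A real pair $W=(a,u)$ with zero mean splits into a divergence-free field $v=\bbp u$ and a sum of plane waves:
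\begin{equation}\label{decomp}
W=(0,v)+W^\ac,\qquad W^\ac(x)=\sum_{p\in\cP}(1,\omega_p)f_p(p\cdot x).
\end{equation}
The profiles $f_p$ are $2\pi$-periodic, have zero mean, and are given by
\[
f_p(\theta)=2\operatorname{Re}\sum_{n\ge1}b_{np}e^{in\theta},\qquad b_k=\tfrac12\big(\hat a(k)+\omega_k\cdot\hat u(k)\big).
\]
The linear acoustic group $\cS(\tau)$ fixes $v$ and replaces $f_p(\theta)$ by $f_p(\theta-\sqrt\gamma|p|\tau)$. With $\mu=\frac{\gamma+1}2$, the \emph{resonant system} is
\begin{align}
&\pa_tv+\bbp(v\cdot\nabla v)+\Lambda^{2\alpha}v=0,\label{NS}\\
&\pa_tf_p+\mu|p|f_p\pa_\theta f_p+\tfrac12|p|^{2\alpha}\Lambda^{2\alpha}f_p+|p|g_p=0,\qquad p\in\cP.\label{Bur}
\end{align}
The term $g_p$ describes the scattering of sound by $v$:
\begin{equation}\label{scat}
g_p=\frac2{|p|}\operatorname{Re}\sum_{n\ge1}(\cK_vb)_{np}e^{in\theta},\qquad (\cK_vb)_m=i\sum_{|k|=|m|}\big(\hat v(m-k)\cdot k\big)(\omega_k\cdot\omega_m)\,b_k .
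\end{equation}
This system is locally well posed in $H^s$ under \eqref{s-ass} (Proposition \ref{prop:res}). We write $T_*$ for the lifespan of its solution $W$.

A family, or a sequence, of admissible data \emph{converges to $W_0$} if $N_\e(\rho^\e_0,u^\e_0)$ is bounded and
\[
\Big(\sqrt\gamma\,\frac{\rho_0^\e-1}\e,\ u_0^\e\Big)\to W_0\quad\text{in }L^2\quad\text{as }\e\to0 .
\]
Every bounded sequence has a convergent subsequence, and the possible limits are exactly the elements of $H^s$ with zero mean.

\begin{theorem}\label{thm:limit}
Let $d\ge2$, $0<\alpha<1$, $\gamma\ge1$, and let $s$ satisfy \eqref{s-ass}. Suppose that the data converge to $W_0=(0,v_0)+W_0^\ac$. Let $0<T\le\infty$, and suppose that the solution $v$ of \eqref{NS} exists and is bounded in $H^s$ on $[0,T)$; for $d=2$ this is always true with $T=\infty$. Assume that
\[
\text{either}\quad\tfrac12\le\alpha<1,\qquad\text{or}\quad 0<\alpha<\tfrac12\ \text{ and }\ \|W_0^\ac\|_{H^s}\le\eta_0 .
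\]
Then $T_*\ge T$. For all small $\e$, \eqref{main} has a unique smooth solution on $[0,T)$, which satisfies \eqref{unif} with $C$ independent of $\e$ and $t$. Moreover, for every $\sigma<s$,
\begin{equation}\label{conv}
\sup_{0\le t<T}\Big\|\Big(\sqrt\gamma\,\frac{\rho^\e-1}\e,\ u^\e\Big)(t)-\cS\Big(\frac t\e\Big)W(t)\Big\|_{H^\sigma}\to0\quad\text{as }\e\to0 .
\end{equation}
In particular, $\bbp u^\e\to v$ in $L^\infty(0,T;H^\sigma)$.
\end{theorem}

Thus, for $\alpha\ge\frac12$, the only obstruction to uniform regularity is a loss of regularity in the incompressible equation. Below this order the smallness of the acoustic part cannot be removed.

\begin{theorem}\label{thm:break}
Let $d\ge2$, $0<\alpha<\frac12$, $\gamma\ge1$, and let $s$ satisfy \eqref{s-ass}. Take any divergence-free $v_0\in H^s$ with zero mean and any nonzero sum of plane waves $Z\in H^s$ as in \eqref{decomp}. There are $A_0,C>0$ such that the following holds for $A\ge A_0$ and $W_0=(0,v_0)+AZ$. We have $T_*\le C/A$, although $v$ is regular beyond $T_*$. If the data converge to $W_0$, then for every $T<T_*$ the solutions exist on $[0,T]$ for small $\e$, and
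\begin{equation}\label{infl}
\lim_{T\uparrow T_*}\ \liminf_{\e\to0}\ \sup_{0\le t\le T}\Big(\frac{\|\rho^\e(t)-1\|_{H^\sigma}}\e+\|u^\e(t)\|_{H^\sigma}\Big)=\infty\qquad\text{for every }\sigma>\tfrac32-2\alpha .
\end{equation}
\end{theorem}

\begin{remark}
Since $s_\alpha>\frac32-2\alpha$, Theorem \ref{thm:global} is false for every $\alpha<\frac12$ and every $s$ satisfying \eqref{s-ass}. Theorem \ref{thm:break} is a statement about bounds uniform in $\e$. We do not prove that a singularity forms for a fixed $\e>0$.
\end{remark}

The main new point is the regularity of \eqref{Bur} for $\alpha\ge\frac12$. We show that, in any lattice, the $n$-th harmonic of a plane wave can be fed only by modes of $v$ of frequency at least $c\sqrt n$. Hence $g_p$ is bounded in $C^2$, uniformly in $p$, in terms of a norm of $v$ and the acoustic \emph{energy} alone. After the change of time $\tau=|p|t$, each profile solves a forced Burgers equation whose viscosity $\frac12|p|^{2\alpha-1}$ is bounded below. The nonlinear maximum principle of \cite{CV12,CTV15} then bounds all profiles uniformly. These bounds are not summable in $p$. We recover summability from the energy dissipation, which pays for the profiles that are large at any given time. For $\alpha<\frac12$ we use a weighted functional in the spirit of \cite{DDL09}, chosen so that the scattering term is again controlled by the energy.

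The paper is organized as follows. Section \ref{sec:unif} contains a uniform estimate for large solutions of \eqref{main}, conditional on a lower-order norm. In Section \ref{sec:res} we derive the resonant system and develop its local theory. Sections \ref{sec:high} and \ref{sec:low} treat the acoustic profiles for $\alpha\ge\frac12$ and $\alpha<\frac12$, respectively. In Section \ref{sec:limit} we pass to the limit and prove the three theorems.

\section{Uniform estimates for large solutions}\label{sec:unif}

From now on $s$ satisfies \eqref{s-ass}, so $s>1$. Constants may depend on $\Gamma,\alpha,\gamma$ and the Sobolev indices. On $\T^d$, and likewise on $\R/2\pi\mathbb Z$, we write
\[
\|f\|_\sigma^2:=\sum_{k\ne0}|k|^{2\sigma}|\hat f(k)|^2,\qquad [f]_\sigma:=\sum_{k\ne0}|k|^\sigma|\hat f(k)|,\qquad \|f\|_{H^\sigma}^2:=|\hat f(0)|^2+\|f\|_\sigma^2 .
\]
Nonzero frequencies are bounded away from zero, so a seminorm of higher order controls one of lower order. By the Cauchy--Schwarz inequality, for every $s'>s_\alpha$,
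\begin{equation}\label{emb}
\|\hat f\|_{\ell^1}\le C\|f\|_{H^{s'}},\qquad [f]_{1-\alpha}\le C\|f\|_{s'+\beta},\qquad [f]_{1-\beta}\le C\|f\|_{s'+\alpha}.
\end{equation}

We first symmetrize the system. Set
\[
c:=\sqrt\gamma,\qquad\kappa:=\frac{\gamma-1}2,\qquad h:=\rho-1,\qquad a:=\frac c\e\int_1^\rho z^{\kappa-1}\rd z,\qquad U:=(a,u).
\]
The sound speed is $c\rho^\kappa=c+\e\kappa a$, and \eqref{main} becomes
\begin{equation}\label{sym}
\pa_tU+\frac c\e\cL U+B(U,U)+DU=(0,\cR(h,u)),
\end{equation}
where
\begin{gather*}
\cL U=(\nabla\cdot u,\nabla a),\qquad DU=(0,\Lambda^{2\alpha}u),\qquad\cR(h,u)=u\Lambda^{2\alpha}h-\Lambda^{2\alpha}(hu),\\
B(U,U')=\big(u\cdot\nabla a'+\kappa a\nabla\cdot u',\ u\cdot\nabla u'+\kappa a\nabla a'\big).
\end{gather*}
The map $\e a\mapsto h$ is a local diffeomorphism fixing $0$, with derivative $1/c$ there. Hence, if $\e\|U\|_{H^s}\le\delta$ with $\delta$ small, then $\frac12\le\rho\le\frac32$ and the usual composition estimates give
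\begin{equation}\label{moser}
\|h\|_{H^\sigma}\simeq\e\|a\|_{H^\sigma}\ \ (\sigma\ge0),\qquad\|\hat h\|_{\ell^1}\le C\delta,\qquad\|ch/\e-a\|_{H^s}\le C\e\|a\|_{H^s}^2 .
\end{equation}
We measure the dissipation and the nonlinearity by
\[
\cD_\sigma(U):=\|a\|_{\sigma+\beta}^2+\|u\|_{\sigma+\alpha}^2,\qquad\cA(U):=[a]_{1-\alpha}+[u]_{1-\beta}.
\]
By \eqref{emb}, $\cA^2\le C\cD_{s'}$ for all $s'>s_\alpha$. The purpose of this section is the following estimate, in which only $\e U$, and not $U$, has to be small.

\begin{proposition}\label{prop:apriori}
There are $\delta,\lambda,C>0$, independent of $\e$, with the following property. Let $U$ be a smooth solution of \eqref{sym} on $[0,T)$ with admissible data and $\e\|U\|_{H^s}\le\delta$. Then, for $\sigma\in\{s,s+2\}$ and $t<T$,
\[
e^{\lambda t}\|U(t)\|_{H^\sigma}^2+\int_0^te^{\lambda\tau}\big(\|a\|_{H^{\sigma+\beta}}^2+\|u\|_{H^{\sigma+\alpha}}^2\big)\rd\tau\le C\|U(0)\|_{H^\sigma}^2\exp\Big(C\int_0^t\cA(U)^2\rd\tau\Big).
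\]
\end{proposition}

\subsection{Fourier estimates}

\begin{lemma}\label{lem:tri}
Let $\sigma\ge\frac12$. For real smooth functions we have
\begin{align}
|\langle\Lambda^\sigma B(U,U),\Lambda^\sigma U\rangle|&\le C[U]_{1-\vartheta}\|U\|_\sigma\|U\|_{\sigma+\vartheta},\qquad0\le\vartheta\le1,\label{tri1}\\
|\langle\Lambda^\sigma B(U,U),\Lambda^\sigma U\rangle|&\le C\cA(U)\|U\|_\sigma\cD_\sigma(U)^{1/2},\label{tri2}
\end{align}
and, on the circle,
\begin{equation}\label{tri3}
|\langle\Lambda^\sigma(ff'),\Lambda^\sigma f\rangle|\le C[f]_{1-2\vartheta}\|f\|_{\sigma+\vartheta}^2,\qquad0\le\vartheta\le\tfrac12 .
\end{equation}
Moreover, if $E$ has zero mean,
\begin{equation}\label{tri4}
|\langle B(U,E)+B(E,U'),E\rangle|\le C\big([U]_{1-\alpha}+[U']_{1-\alpha}\big)\|E\|_0\|E\|_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We have $B(U,U')=\sum_jA_j(U)\pa_jU'$ with symmetric matrices $A_j$ depending linearly on $U$. Symmetrizing in the last two frequencies gives
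\[
\langle\Lambda^\sigma B(U,U),\Lambda^\sigma U\rangle=\frac i2\sum_j\sum_{k+l+m=0}\big(|m|^{2\sigma}l_j+|l|^{2\sigma}m_j\big)A_j(\hat U(k))\hat U(l)\cdot\hat U(m).
\]
Let $n_1\le n_2\le n_3$ be the numbers $|k|,|l|,|m|$ in increasing order, so that $n_3\le2n_2$. Then
\[
\big||m|^{2\sigma}l+|l|^{2\sigma}m\big|\le Cn_1n_3^{2\sigma}.
\]
If $n_1$ is $|l|$ or $|m|$, this follows from $2\sigma\ge1$. If $n_1=|k|$, write the vector as $(|m|^{2\sigma}-|l|^{2\sigma})l-|l|^{2\sigma}k$. Now $n_1n_3^{2\sigma}\le Cn_1^{1-\vartheta}n_2^\sigma n_3^{\sigma+\vartheta}$, where $n_2$ and $n_3$ may be exchanged. Young's convolution inequality, with the lowest frequency in $\ell^1$, gives \eqref{tri1}.

Each monomial in the sum is of type $uuu$ or $uaa$. If the lowest frequency is carried by $u$, we take $\vartheta=\beta$. If it is carried by $a$, one of the other two factors is $u$, and we put $\vartheta=\alpha$ derivatives on that factor. This proves \eqref{tri2}. The same computation on the circle, with $n_1n_3^{2\sigma}\le Cn_1^{1-2\vartheta}(n_2n_3)^{\sigma+\vartheta}$, gives \eqref{tri3}.

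After an integration by parts, each term in \eqref{tri4} is the integral of two components of $E$ against a first derivative of $U$ or $U'$. It remains to use $|k|\le|k|^{1-\alpha}(|l|^\alpha+|m|^\alpha)$ for $k+l+m=0$.
\end{proof}

\begin{lemma}\label{lem:R}
For every $\sigma\ge1$,
\begin{equation}\label{R1}
\|\cR(h,u)\|_{\sigma-\alpha}\le e^2\|\hat h\|_{\ell^1}\|u\|_{\sigma+\alpha}+C_\sigma[u]_\alpha\|h\|_\sigma .
\end{equation}
Moreover, $\|\cR(h,u)\|_{H^{-1}}\le C\|h\|_{H^s}\|u\|_{H^s}$.
\end{lemma}

\begin{proof}
The product $\hat h(k)\hat u(l)$ enters $\Lambda^{\sigma-\alpha}\cR$ with the factor $|k+l|^{\sigma-\alpha}(|k|^{2\alpha}-|k+l|^{2\alpha})$. If $|k|\le|l|/\sigma$, its modulus is at most $(1+1/\sigma)^{\sigma+\alpha}|l|^{\sigma+\alpha}\le e^2|l|^{\sigma+\alpha}$. Otherwise it is at most $C_\sigma|l|^\alpha|k|^\sigma$: use the mean value theorem when $|l|\le|k|/2$, and the comparability of $|k|$ and $|l|$ in the remaining case. This gives \eqref{R1}. For the last assertion, $\Lambda^{2\alpha}$ maps $H^s$ into $H^{-1}$, and multiplication by an element of $H^s$ is bounded on $H^s$ and on $H^{\pm1}$.
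\end{proof}

\subsection{Local well-posedness and continuation}

\begin{lemma}\label{lem:loc}
If $\delta$ is small, every smooth datum with $\e\|U(0)\|_{H^s}<\delta$ generates a unique local smooth solution of \eqref{sym}. It extends beyond any finite time $T$ such that $\sup_{t<T}\e\|U\|_{H^s}<\delta$ and $\sup_{t<T}\|U\|_{H^{s+2}}<\infty$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $e^2\|\hat h\|_{\ell^1}\le\frac14$ in \eqref{moser}. The operator $\cL$ is skew-adjoint and commutes with $\Lambda$. By \eqref{tri1} with $\vartheta=0$, \eqref{R1} and \eqref{moser}, as long as $\e\|U\|_{H^s}\le\delta$,
\[
\ddt\|U\|_{H^\sigma}^2+\|u\|_{\sigma+\alpha}^2\le C_\sigma\big(1+\|U\|_{H^{s+2}}^2\big)\|U\|_{H^\sigma}^2\qquad\text{for all }\sigma\ge1 .
\]
The same inequalities hold for the Fourier--Galerkin approximations. By compactness we obtain a smooth solution on a time interval that depends only on $\|U(0)\|_{H^{s+2}}$ and $\delta-\e\|U(0)\|_{H^s}$. This also proves the continuation statement.

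Let $E=(E_a,E_u)$ be the difference of two smooth solutions $U_1,U_2$. The elementary bounds
\[
|k+l|^\alpha\le|k|^\alpha+|l|^\alpha,\qquad\big||k|^{2\alpha}-|k+l|^{2\alpha}\big|\le C(1+|l|)^2(1+|k+l|)^\alpha
\]
give
\[
|\langle\cR(h_1,E_u)+\cR(h_1-h_2,u_2),E_u\rangle|\le\|\hat h_1\|_{\ell^1}\|E_u\|_\alpha^2+C(U_1,U_2)\|E\|_{L^2}\|E_u\|_{H^\alpha}.
\]
Thus $\ddt\|E\|_{L^2}^2\le C(U_1,U_2)\|E\|_{L^2}^2$, and uniqueness follows.
\end{proof}

\subsection{Density dissipation and completion of the estimate}

We now prove Proposition \ref{prop:apriori}. Mass and momentum are conserved, so $\int h=0$ and $\int u=-\int hu$. Therefore
\begin{equation}\label{mean}
|\hat a(0)|\le C\e\|a\|_{L^2}^2,\qquad|\hat u(0)|\le C\e\|a\|_{L^2}\|u\|_{L^2}.
\end{equation}
For small $\delta$, the homogeneous and inhomogeneous Sobolev norms of $a$ are thus equivalent, and so are those of $u$. Since $\alpha\le1-\beta$, we have $[u]_\alpha\le C\cA$. Hence \eqref{tri2}, \eqref{R1} and \eqref{moser} yield
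\begin{equation}\label{en1}
\frac12\ddt\|U\|_\sigma^2+\|u\|_{\sigma+\alpha}^2\le C\delta\cD_\sigma+C\cA\|U\|_\sigma\cD_\sigma^{1/2}.
\end{equation}
As in \cite{CJ26}, the dissipation of the density is recovered from a mixed quantity. Put $r=\sigma+\beta$ and
\[
\cX:=\e\langle\Lambda^{2r-2}\nabla a,u\rangle .
\]
Since $2\beta\le1$, we have $|\cX|\le C\|U\|_\sigma^2$. By \eqref{sym},
\[
\ddt\cX+c\|a\|_r^2\le c\|u\|_r^2+C\e\|U\|_r\|B(U,U)\|_{r-1}+\e\|a\|_r\big(\|u\|_{r-1+2\alpha}+\|\cR\|_{r-1}\big).
\]
Here $r\le\sigma+\alpha$ and $r-1\le\sigma-\alpha$. Also, $|k+l|^{r-1}|l|\le C\max\{|k|,|l|\}^r$ gives
\[
\e\|B(U,U)\|_{r-1}\le C\e\|\hat U\|_{\ell^1}\|U\|_r\le C\delta\|U\|_r .
\]
Using \eqref{R1} once more, we obtain
\begin{equation}\label{en2}
\ddt\cX+\frac c2\|a\|_{\sigma+\beta}^2\le C\|u\|_{\sigma+\alpha}^2+C\delta\cD_\sigma+C\cA\|U\|_\sigma\cD_\sigma^{1/2}.
\end{equation}
Let $\cE=\|U\|_\sigma^2+\eta\cX$. We choose $\eta$ small and then $\delta$ small. Then $\cE\simeq\|U\|_\sigma^2$, and \eqref{en1}, \eqref{en2} and Young's inequality give
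\[
\ddt\cE+c_1\cD_\sigma\le C\cA^2\cE
\]
with $c_1>0$. Since $\cE\le C\cD_\sigma$, Gr\"onwall's lemma proves Proposition \ref{prop:apriori}.

\section{The resonant system}\label{sec:res}

In this section we derive \eqref{NS}--\eqref{scat} and prove the following local result. The solution of \eqref{NS} alone is the special case $W_0^\ac=0$, and its lifespan is denoted by $T_v$.

\begin{proposition}\label{prop:res}
Let $W_0\in H^s$ have zero mean. The resonant system has a maximal solution
\[
W\in L^\infty_{\rm loc}([0,T_*);H^s)\cap L^2_{\rm loc}([0,T_*);H^{s+\alpha}),
\]
which is continuous with values in $H^\sigma$ for $\sigma<s$ and smooth for $t>0$. It has the following properties.
\begin{enumerate}
\item[(i)] It is unique in the class $L^\infty_tH^s\cap L^2_tH^{s+\beta}$. If $T_*<\infty$, then $\|W(t)\|_s\to\infty$ as $t\uparrow T_*$.
\item[(ii)] The norm $\|W(t)\|_0$ decays exponentially.
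\item[(iii)] If $T\le T_*$ and $\sup_{t<T}\|W\|_s<\infty$, then $W\in L^2(0,T;H^{s+\alpha})$, and $\sup_{t_0\le t<T}\|W\|_\sigma<\infty$ for all $\sigma$ and all $t_0\in(0,T)$. The value $T=\infty$ is allowed.
\item[(iv)] If $d=2$, or if $\|v_0\|_s$ is small enough, then $T_v=\infty$ and $\sup_{t\ge0}\|v\|_s<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Resonant interactions}

The computation is classical for the Laplacian \cite{Mas01,Dan02}; we include it to fix the form of the coupling. The group $\cS(\tau)=e^{-c\tau\cL}$ acts on each Fourier coefficient by a unitary matrix, so it preserves all the seminorms $\|\cdot\|_\sigma$ and $[\cdot]_\sigma$. At a frequency $k\ne0$, the operator $\cL$ has the eigenvectors $(1,\pm\omega_k)$ with eigenvalues $\pm i|k|$, and the kernel $\{0\}\times k^\perp$. This gives \eqref{decomp}. Writing $\|b\|_\sigma^2=\sum_k|k|^{2\sigma}|b_k|^2$, we have
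\begin{equation}\label{norms}
\|W\|_\sigma^2=\|v\|_\sigma^2+4\|b\|_\sigma^2,\qquad\|b\|_\sigma^2=\frac12\sum_{p\in\cP}|p|^{2\sigma}\|f_p\|_\sigma^2 .
\end{equation}
For $W,W'$ with zero mean, let $\overline B(W,W')$ and $\overline DW$ be the averages over $\tau\in[0,\infty)$ of
\[
\cS(-\tau)B(\cS(\tau)W,\cS(\tau)W')\qquad\text{and}\qquad\cS(-\tau)D\cS(\tau)W,
\]
taken on each Fourier coefficient, with the spatial mean removed. Being an average, $\overline B$ inherits \eqref{tri1} and \eqref{tri4}.

\begin{lemma}\label{lem:avg}
The equation $\pa_tW+\overline B(W,W)+\overline DW=0$ is equivalent to \eqref{NS}--\eqref{scat}. Its smooth solutions satisfy, for every $\sigma\ge0$,
\begin{equation}\label{b-en}
\ddt\|b\|_\sigma^2+\|b\|_{\sigma+\alpha}^2=-\mu\sum_{p\in\cP}|p|^{2\sigma+1}\langle\Lambda^\sigma(f_pf_p'),\Lambda^\sigma f_p\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Label the three types of eigenvectors by $\varsigma\in\{0,\pm1\}$. Two modes $(k,\varsigma_1)$ and $(l,\varsigma_2)$ contribute to the average at $(m,\varsigma)$, where $m=k+l\ne0$, only if $\varsigma_1|k|+\varsigma_2|l|=\varsigma|m|$.

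Two incompressible modes therefore contribute only to the incompressible part, and give $\bbp(v\cdot\nabla v)$. Two acoustic modes never contribute to that part, because $w\cdot\nabla w+\kappa a\nabla a$ is a gradient whenever $w$ is. Three acoustic modes resonate exactly when $k\cdot l=\varsigma_1\varsigma_2|k||l|$, that is, when they travel in the same direction and so belong to the same profile. For $Y=(1,\omega_p)f(p\cdot x)$ we have $B(Y,Y)=(1+\kappa)|p|\,(1,\omega_p)ff'$, and $1+\kappa=\mu$.

An incompressible mode $V=(0,\hat v(l))e^{il\cdot x}$ and an acoustic mode $Y=(1,\omega_k)e^{ik\cdot x}$ resonate only with $(1,\omega_m)e^{im\cdot x}$, and only if $|m|=|k|$. The corresponding component of $B(V,Y)+B(Y,V)$ is
\[
\frac i2\Big[(\hat v(l)\cdot k)(1+\omega_k\cdot\omega_m)+(\omega_k\cdot l)(\hat v(l)\cdot\omega_m)\Big]=i(\hat v(l)\cdot k)(\omega_k\cdot\omega_m).
\]
Here we used $\omega_k\cdot l=|k|(\omega_k\cdot\omega_m-1)$ and $\hat v(l)\cdot m=\hat v(l)\cdot k$. This is \eqref{scat}. Finally, $(0,\omega_k)=\frac12(1,\omega_k)-\frac12(1,-\omega_k)$, so $\overline D$ acts as $\frac12\Lambda^{2\alpha}$ on acoustic modes.

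Since $v$ is real and divergence-free, $\cK_v$ is a skew-Hermitian matrix on each sphere $\{|k|=\mathrm{const}\}$. It therefore does not contribute to $\ddt\|b\|_\sigma^2$, and \eqref{b-en} follows from \eqref{norms}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:res}}

By \eqref{tri1}, smooth solutions and Galerkin approximations satisfy, for $\sigma\ge s$,
\begin{equation}\label{W1}
\ddt\|W\|_\sigma^2+\|W\|_{\sigma+\alpha}^2\le C[W]_{1-\alpha}\|W\|_\sigma\|W\|_{\sigma+\alpha}\le\frac12\|W\|_{\sigma+\alpha}^2+C[W]_{1-\alpha}^2\|W\|_\sigma^2 .
\end{equation}
Fix $\vartheta\in(0,1)$ with $s-\vartheta\alpha>s_\alpha$. By \eqref{emb} and interpolation, $[W]_{1-\alpha}\le C\|W\|_s^\vartheta\|W\|_{s+\alpha}^{1-\vartheta}$, whence
\begin{equation}\label{W2}
\ddt\|W\|_s^2+\frac12\|W\|_{s+\alpha}^2\le C\|W\|_s^{2+2/\vartheta}.
\end{equation}
Compactness gives a solution on a time interval depending only on $\|W_0\|_s$. Its time derivative is bounded in $H^{-1}$, which gives the stated continuity.

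Every element of $L^\infty_tH^s\cap L^2_tH^{s+\beta}$ has $[W]_{1-\alpha}\in L^2_t$, by \eqref{emb}. The difference $E$ of two such solutions satisfies $E\in L^2_tH^\alpha$ and $\pa_tE\in L^2_tH^{-\alpha}$, and \eqref{tri4} gives
\[
\ddt\|E\|_0^2\le C\big([W_1]_{1-\alpha}^2+[W_2]_{1-\alpha}^2\big)\|E\|_0^2 .
\]
This proves (i). By \eqref{W1}, higher regularity persists on $[0,T_*)$. Restarting at arbitrarily small times at which $W$ lies in $H^{s+\alpha}$, then in $H^{s+2\alpha}$, and so on, we see that $W$ is smooth for $t>0$. From \eqref{NS} and \eqref{b-en},
\begin{equation}\label{L2}
\ddt\|v\|_0^2+2\|v\|_\alpha^2=0,\qquad\ddt\|b\|_0^2+\|b\|_\alpha^2=0,
\end{equation}
which proves (ii).

If $\|W\|_s$ is bounded on $[0,T)$, the right side of \eqref{W2} is at most $\frac14\|W\|_{s+\alpha}^2+C\|W\|_0^2$, by interpolation. Then (ii) gives $W\in L^2(0,T;H^{s+\alpha})$. Hence $[W]_{1-\alpha}\in L^2(0,T)$, and \eqref{W1} bounds all higher norms on $[t_0,T)$. This proves (iii).

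For (iv), the first inequality in \eqref{W1} gives $\ddt\|v\|_s^2+\|v\|_{s+\alpha}^2\le C\|v\|_s\|v\|_{s+\alpha}^2$, which settles the case of small data. Let $d=2$, $t\ge t_0>0$, and $q=2/\alpha$. The $L^q$ norm of the vorticity $\zeta$ is nonincreasing \cite{CC04}, so $\|\nabla v\|_{L^q}\le C$. Using $H^{1/q}\subset L^{2q/(q-1)}$ and interpolation,
\[
\ddt\|\zeta\|_1^2+2\|\zeta\|_{1+\alpha}^2\le2\|\nabla v\|_{L^q}\|\nabla\zeta\|_{L^{2q/(q-1)}}^2\le C\|\zeta\|_{1+\alpha/2}^2\le\|\zeta\|_{1+\alpha}^2+C\|v\|_0^2 .
\]
Thus $[v]_{1-\alpha}\le C\|v\|_{2+\alpha}$ belongs to $L^2(t_0,T_v)$. By \eqref{W1}, $\|v\|_s$ is bounded, and $T_v=\infty$. \qed

\section{Acoustic regularity in the critical and higher-order regime}\label{sec:high}

The goal of this section is to show that sound waves do not shorten the lifespan when $\alpha\ge\frac12$.

\begin{proposition}\label{prop:high}
Let $\frac12\le\alpha<1$. Suppose that $T\le T_v$ and $\sup_{t<T}\|v\|_s<\infty$, where $T=\infty$ is allowed. Then $T\le T_*$ and $\sup_{t<T}\|W\|_s<\infty$, for every acoustic datum $W_0^\ac\in H^s$.
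\end{proposition}

\subsection{Smoothness of the scattering term}

The following lemma is valid for all $\alpha$. It requires no Diophantine condition on the torus.

\begin{lemma}\label{lem:arith}
There is a constant $C$, depending only on $\cZ$, such that
\begin{equation}\label{arith}
p,l\in\cZ\setminus\{0\},\quad n\in\mathbb N,\quad|np-l|=|np|\qquad\Longrightarrow\qquad n\le C|l|^2 .
\end{equation}
Consequently, for every $j\ge0$,
\begin{equation}\label{g-est}
\sup_{p\in\cP}\ \sum_{n\ge1}n^{j-1}|\hat g_p(n)|\le C_j\|v\|_{2j}\|b\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis in \eqref{arith} reads
\begin{equation}\label{bis}
|l|^2=2n\,(l\cdot p).
\end{equation}
Let $e_1,\dots,e_d$ be a basis of $\cZ$, and let $G$ be the additive subgroup of $\R$ generated by the numbers $e_i\cdot e_j$. It is finitely generated and torsion-free, hence free. Fix a basis of $G$, and let $\mathsf h(z)$ be the largest modulus of the integer coordinates of $z\in G$. If $l=\sum l_ie_i$, then $|l|^2=\sum l_il_j\,e_i\cdot e_j$, so $\mathsf h(|l|^2)\le C|l|^2$. On the other hand, $l\cdot p$ is a nonzero element of $G$ by \eqref{bis}. Therefore $\mathsf h(|l|^2)=2n\,\mathsf h(l\cdot p)\ge2n$. This proves \eqref{arith}.

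Fix $p$, and let $\Sigma$ be the set of pairs $(n,l)$ with $n\ge1$ and $l\ne0$ that satisfy \eqref{bis}. In \eqref{scat} with $m=np$ we have $|k|=n|p|$, so
\[
\sum_{n\ge1}n^{j-1}|\hat g_p(n)|\le\sum_{(n,l)\in\Sigma}n^j|\hat v(l)||b_{np-l}|\le C_j\sum_{(n,l)\in\Sigma}|l|^{2j}|\hat v(l)||b_{np-l}| .
\]
The map $(n,l)\mapsto l$ is injective on $\Sigma$ by \eqref{bis}. The map $(n,l)\mapsto np-l$ is injective as well, because $|np-l|=n|p|$ determines $n$. The Cauchy--Schwarz inequality gives \eqref{g-est}.
\end{proof}

\subsection{Uniform bounds for the forced Burgers equation}

We need a bound that is uniform in time and in the viscosity. The proof adapts the nonlinear maximum principle of Constantin, Tarfulea and Vicol \cite{CV12,CTV15}.

\begin{lemma}\label{lem:bur}
Let $\frac12\le\alpha<1$ and $\nu\ge\nu_0>0$. Let $f$ be a smooth $2\pi$-periodic solution, with zero mean, of
\[
\pa_\tau f+\mu ff'+\nu\Lambda^{2\alpha}f=g,\qquad0\le\tau<\tau_* .
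\]
If $\|f(0)\|_2\le K$ and $\sup_\tau\|g(\tau)\|_{C^2}\le K$, then $\sup_\tau\|f(\tau)\|_2\le M$, where $M$ depends only on $K,\nu_0,\mu,\alpha$.
\end{lemma}

\begin{proof}
Let $F$ be smooth and periodic with zero mean, and suppose that $|F|$ attains its maximum $y>0$ at $\theta_0$. We claim that, with $c_0=\frac12c_{1,\alpha}(2\pi)^{1-2\alpha}$ and any $r>0$,
\begin{equation}\label{nmp}
\Big|\int_{\theta_0}^{\theta_0+r}F\,\rd\theta\Big|\le\frac{yr}2\qquad\Longrightarrow\qquad\operatorname{sgn}F(\theta_0)\,\Lambda^{2\alpha}F(\theta_0)\ge\frac{c_0y}r .
\end{equation}
We may assume $F(\theta_0)=y$. The hypothesis always holds for $r=2\pi$, so we may also assume $r\le2\pi$. The integrand defining $\Lambda^{2\alpha}F(\theta_0)$ is nonnegative, and hence
\[
\Lambda^{2\alpha}F(\theta_0)\ge c_{1,\alpha}r^{-1-2\alpha}\int_0^r\big(y-F(\theta_0+z)\big)\rd z\ge\tfrac12c_{1,\alpha}r^{-2\alpha}y .
\]
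Since $2\alpha\ge1$, \eqref{nmp} follows. In each of the next three steps we show that the time derivative is negative at a point of maximum once the maximum is large. This excludes a first time at which a large level is reached.

\emph{Amplitude.} Take $F=f$ and $r=2\pi$. At a maximum of $|f|$ we have $\pa_\tau|f|\le-\nu_0c_0|f|/(2\pi)+K$. Hence $\|f\|_{L^\infty}\le M_0$.

\emph{H\"older norm.} Set $\sigma=\min\{\frac12,\nu_0c_0/(8\mu M_0)\}$. For $z>0$, the difference $F=f(\theta+z)-f(\theta)$ satisfies
\[
\pa_\tau F+\mu f\pa_\theta F+\mu F\pa_zF+\nu\Lambda^{2\alpha}F=g(\theta+z)-g(\theta).
\]
If $Y=\sup_{\theta,z}|F|/z^\sigma$ is positive, it is attained at a point with $0<z<2\pi$. There $\pa_\theta F=0$ and $\pa_zF=\sigma F/z$. The integral of $F$ over any interval in $\theta$ is at most $2zM_0$ in modulus, so \eqref{nmp} applies with $r=4zM_0/|F|$. We find
\[
\pa_\tau|F|\le\Big(\mu\sigma-\frac{\nu_0c_0}{4M_0}\Big)\frac{F^2}z+Kz\le z^{2\sigma-1}\Big(-\frac{\nu_0c_0}{8M_0}Y^2+K(2\pi)^2\Big).
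\]
Hence $Y\le M_1$.

\emph{Lipschitz norm.} Take $F=f'$ and $y=\|f'\|_{L^\infty}$. By the H\"older bound, \eqref{nmp} applies with $r=(2M_1/y)^{1/(1-\sigma)}$. At a maximum of $|f'|$,
\[
\pa_\tau|f'|\le\mu y^2-\nu_0c_0\,y\Big(\frac y{2M_1}\Big)^{\frac1{1-\sigma}}+K .
\]
Since $\sigma>0$, this is negative for large $y$. Hence $\|f'\|_{L^\infty}\le M_2$.

\emph{Second derivative.} By the energy method and interpolation,
\[
\frac{\rd}{\rd\tau}\|f\|_2^2+2\nu_0\|f\|_{2+\alpha}^2\le5\mu M_2\|f\|_2^2+2K\|f\|_2\le\nu_0\|f\|_{2+\alpha}^2+C .
\]
As $\|f\|_2\le\|f\|_{2+\alpha}$, the lemma follows.
\end{proof}

\subsection{Summation over the profiles}

We now prove Proposition \ref{prop:high}. Let $T'=\min\{T,T_*\}$ and fix $t_0\in(0,T')$. By Proposition \ref{prop:res}(iii), applied to $v$, the norm $\|v\|_6$ is bounded on $[t_0,T')$. By \eqref{L2} and \eqref{g-est} with $j=3$,
\[
\sup_{p\in\cP}\ \sup_{t_0\le t<T'}\|g_p(t)\|_{C^2}<\infty .
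\]
Also, $\sup_p\|f_p(t_0)\|_2\le C\|b(t_0)\|_2<\infty$. In the time variable $\tau=|p|(t-t_0)$, equation \eqref{Bur} takes the form of Lemma \ref{lem:bur}, with $g=-g_p$ and $\nu=\frac12|p|^{2\alpha-1}$. This viscosity is bounded below uniformly in $p$, because $2\alpha\ge1$. Therefore
\[
\|f_p(t)\|_2\le M\qquad\text{for all }p\in\cP,\quad t_0\le t<T'.
\]
On the circle, $[f]_1\le C\|f\|_0^{1/4}\|f\|_2^{3/4}$. Hence, for every $\eta>0$,
\[
[f_p]_1\le\eta+C_{\eta,M}\|f_p\|_0^2 .
\]
We insert this into \eqref{b-en} with $\sigma=s$, using \eqref{tri3} with $\vartheta=0$. By \eqref{norms} and $\|f_p\|_s\le\|f_p\|_{s+1/2}$,
\begin{align*}
\ddt\|b\|_s^2+\|b\|_{s+\alpha}^2&\le C\sum_{p\in\cP}|p|^{2s+1}[f_p]_1\|f_p\|_s^2\\
&\le C\eta\|b\|_{s+1/2}^2+C_{\eta,M}\Big(\sup_{p\in\cP}|p|\|f_p\|_0^2\Big)\|b\|_s^2 .
\end{align*}
Since $\alpha\ge\frac12$, the first term is absorbed by the dissipation when $\eta$ is small. For the same reason,
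\[
\sup_{p\in\cP}|p|\|f_p\|_0^2\le2\|b\|_{1/2}^2\le C\|b\|_\alpha^2,
\]
and this is integrable in time by \eqref{L2}. Gr\"onwall's lemma gives
\[
\|b(t)\|_s^2\le\|b(t_0)\|_s^2\exp\big(C_M\|b(0)\|_0^2\big),\qquad t_0\le t<T'.
\]
So $W$ is bounded in $H^s$ on $[0,T')$, and Proposition \ref{prop:res}(i) shows that $T'=T$. \qed

\section{Acoustic breakdown in the low-order regime}\label{sec:low}

In this section $0<\alpha<\frac12$. Define an odd $2\pi$-periodic function by
\[
\psi(y)=\operatorname{sgn}(y)\big(\pi^{1-2\alpha}-|y|^{1-2\alpha}\big),\qquad0<|y|\le\pi,
\]
and set
\[
J[f](\theta):=-\int_{-\pi}^\pi\psi(y)f(\theta+y)\,\rd y .
\]
This quantity measures the compression of $f$ around $\theta$. We show that a single sufficiently compressive profile breaks, whatever the other profiles do.

\begin{proposition}\label{prop:low}
There is $C_*>0$ with the following property. If, for some $p\in\cP$ and some $\theta_0$,
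\[
J_0:=J[f_p(0)](\theta_0)>C_*\big(1+\|v_0\|_0\|b(0)\|_0\big)^{1/2},
\]
then $T_*\le C_*/(|p|J_0)$.
\end{proposition}

\subsection{A Riccati inequality}

We record two properties of $\psi$. First, integration by parts gives, for $n\ge1$,
\begin{equation}\label{psi1}
0<\int_{-\pi}^\pi\psi(y)\sin ny\,\rd y=\frac{2(1-2\alpha)}n\int_0^\pi\frac{1-\cos ny}{y^{2\alpha}}\,\rd y\le\frac Cn .
\end{equation}
Second, for $0<|y|\le\pi$,
\begin{equation}\label{psi2}
\int_\R\frac{|\psi(y)-\psi(y+z)|}{|z|^{1+2\alpha}}\,\rd z\le C|y|^{-2\alpha}.
\end{equation}
Indeed, for $|z|\le|y|/2$ the numerator is at most $C|y|^{-2\alpha}|z|$, and for the other $z$ it is bounded.

\begin{proof}[Proof of Proposition \ref{prop:low}]
Use the time $\tau=|p|t$, and write $f=f_p$ and $\nu=\frac12|p|^{2\alpha-1}$. Now $\nu$ is bounded above uniformly in $p$. The function $f$ is continuous up to $\tau=0$ because $s>1$. By Peano's theorem there is a curve $X$ on $[0,|p|T_*)$ with $X'=\mu f(\tau,X)$ and $X(0)=\theta_0$. Put
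\[
J(\tau)=J[f(\tau)](X(\tau)),\qquad F(y)=f(\tau,X+y)-f(\tau,X),\qquad I=\int_{-\pi}^\pi|y|^{-2\alpha}F^2\,\rd y .
\]
Since $\psi$ is odd, $J=-\int\psi F$, and so $J^2\le CI$. For $\tau>0$, \eqref{Bur} gives
\[
J'=\frac\mu2\int_{-\pi}^\pi\psi\,(F^2)'\,\rd y+\nu\int_{-\pi}^\pi\psi\,\Lambda^{2\alpha}F\,\rd y+\int_{-\pi}^\pi\psi(y)g_p(X+y)\,\rd y .
\]
In the first integral we integrate by parts. The jump of $\psi$ does not contribute because $F(0)=0$, and the integral equals $(1-2\alpha)I$. By \eqref{psi2} we may move $\Lambda^{2\alpha}$ onto $\psi$ in the second integral, which is then bounded by $C\int|y|^{-2\alpha}|F|\le CI^{1/2}$. By \eqref{psi1}, \eqref{g-est} with $j=0$, and \eqref{L2}, the third integral is bounded by
\[
C\sum_{n\ge1}n^{-1}|\hat g_p(n)|\le C\|v_0\|_0\|b(0)\|_0 .
\]
Consequently, with $c_2,C_2>0$ independent of $p$ and of the data,
\[
J'\ge2c_2J^2-C_2\big(1+\|v_0\|_0\|b(0)\|_0\big).
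\]
If $C_*$ is large, the hypothesis implies that $J$ increases and $J'\ge c_2J^2$. On the other hand, $|J|\le C\|f\|_0\le C\|b(0)\|_0$ as long as the solution exists. Hence $|p|T_*\le1/(c_2J_0)$.
\end{proof}

\subsection{Continuation and small acoustic data}

The next lemma identifies norms that must become unbounded. Its constants do not depend on $v$.

\begin{lemma}\label{lem:crit}
Let $\frac32-2\alpha<\sigma<s$ and $T\le T_*$. If $\|b\|_\sigma$ is bounded on $[0,T)$, then so is $\|b\|_s$. If $\|b(0)\|_\sigma$ is small enough, then $\|b(t)\|_\sigma\le\|b(0)\|_\sigma$ on $[0,T_*)$.
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,\alpha)$ with $\sigma>\frac32-2\vartheta$. The Cauchy--Schwarz inequality in $n$ gives
\[
|p|^{1-2\vartheta}[f_p]_{1-2\vartheta}=2\sum_{n\ge1}|np|^{1-2\vartheta}|b_{np}|\le C\|b\|_\sigma,
\]
uniformly in $p$. By \eqref{b-en} and \eqref{tri3}, for $r\ge\frac12$ and $t>0$,
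\[
\ddt\|b\|_r^2+\|b\|_{r+\alpha}^2\le C_r\|b\|_\sigma\|b\|_{r+\vartheta}^2 .
\]
Taking $r=\sigma$ proves the second assertion, since $\|b\|_\sigma$ is continuous at $t=0$. For the first, take $r=s$. By interpolation the right side is at most $\frac12\|b\|_{s+\alpha}^2+C\|b\|_0^2$, and $\|b\|_0^2$ is integrable in time.
\end{proof}

\section{Low Mach number limit and global well-posedness}\label{sec:limit}

In this section we transfer the regularity of the resonant system to \eqref{main}. The next statement holds for all $0<\alpha<1$.

\begin{proposition}\label{prop:conv}
Suppose that the data converge to $W_0$. Let $0<T\le T_*$ be such that $\sup_{t<T}\|W\|_s<\infty$, where $T=\infty$ is allowed. Then, for all small $\e$, \eqref{main} has a unique smooth solution on $[0,T)$. It satisfies $\frac12\le\rho^\e\le\frac32$, the estimate \eqref{unif} with $C$ independent of $\e$ and $t$, and \eqref{conv}.
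\end{proposition}

\subsection{Filtering and compactness}

By \eqref{moser}, it suffices to work with $U^\e=(a^\e,u^\e)$. The data $U^\e(0)$ are bounded in $H^s$ and converge to $W_0$ in $L^2$. By Proposition \ref{prop:res}(iii) and \eqref{emb}, there is $M$, independent of $\e$, such that
\[
\big\|\cA\big(\cS(t/\e)W(t)\big)\big\|_{L^2(0,T)}\le C\|W\|_{L^2(0,T;H^{s+\alpha})}\le M .
\]
Let $T_\e\in(0,T]$ be the largest time such that the smooth solution exists on $[0,T_\e)$ and satisfies
\begin{equation}\label{boot}
\sup_{t<T_\e}\e\|U^\e(t)\|_{H^s}\le\frac\delta2,\qquad\|\cA(U^\e)\|_{L^2(0,T_\e)}\le M+1 .
\end{equation}
It is well defined for small $\e$, by Lemma \ref{lem:loc}. Proposition \ref{prop:apriori} gives
\begin{equation}\label{bd}
e^{\lambda t}\|U^\e(t)\|_{H^s}^2+\int_0^te^{\lambda\tau}\cD_s(U^\e)\,\rd\tau\le K,\qquad t<T_\e,
\end{equation}
with $K$ independent of $\e$. Following \cite{Sch94}, set $W^\e=\cS(-t/\e)U^\e$. Then
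\begin{equation}\label{filt}
\pa_tW^\e+\cF(t/\e,W^\e)=\cS(-t/\e)(0,\cR(h^\e,u^\e)),
\end{equation}
where
\[
\cF(\tau,Y)=\cS(-\tau)\big[B(\cS(\tau)Y,\cS(\tau)Y)+D\cS(\tau)Y\big].
\]
Fix $s'\in(s_\alpha,s)$. The map $\cF(\tau,\cdot):H^{s'}\to H^{-1}$ is Lipschitz on bounded sets, uniformly in $\tau$. The right side of \eqref{filt} is $O(\e)$ in $H^{-1}$, by Lemma \ref{lem:R}. Hence $W^\e$ is Lipschitz in time with values in $H^{-1}$, uniformly in $\e$.

We claim that
\begin{equation}\label{L2conv}
\sup_{t<T_\e}\|W^\e(t)-W(t)\|_{L^2}\to0\quad\text{as }\e\to0 .
\end{equation}
Otherwise there are $\e_j\to0$ and $t_j<T_{\e_j}$ along which the difference stays bounded away from zero. Both functions decay exponentially, uniformly in $\e$, so we may assume that $t_j\to t_*<\infty$. Note that $t_*<T_*$, by Proposition \ref{prop:res}(i). By the Arzel\`a--Ascoli theorem, a subsequence of $W^{\e_j}(\min\{t,t_j\})$ converges in $C([0,t_*+1];H^{s'})$ to some $\widetilde W$ with $\widetilde W(0)=W_0$. By \eqref{mean}, $\widetilde W$ has zero mean. By \eqref{bd},
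\[
\widetilde W\in L^\infty(0,t_*;H^s)\cap L^2(0,t_*;H^{s+\beta}).
\]

We pass to the limit in each nonzero Fourier coefficient of \eqref{filt}, integrated over $[0,t]$ with $t<t_*$. By the Lipschitz property of $\cF$, we may replace $W^{\e_j}$ by $\widetilde W$, and then $\widetilde W$ by a Fourier truncation, with uniformly small errors. What remains is a finite sum of continuous functions of time multiplied by exponentials $e^{i\Omega t/\e_j}$. By the Riemann--Lebesgue lemma, only the terms with $\Omega=0$ survive. Thus
\[
\pa_t\widetilde W+\overline B(\widetilde W,\widetilde W)+\overline D\widetilde W=0\quad\text{on }(0,t_*).
\]
By Lemma \ref{lem:avg}, uniqueness and continuity, $\widetilde W=W$ on $[0,t_*]$. Therefore $W^{\e_j}(t_j)$ and $W(t_j)$ both converge to $W(t_*)$. This contradiction proves \eqref{L2conv}.

\subsection{Closing the bootstrap}

Let $Y^\e=U^\e-\cS(t/\e)W$. By \eqref{bd} and Proposition \ref{prop:res}(iii), $\int_0^{T_\e}\cD_s(Y^\e)\,\rd t$ is bounded uniformly in $\e$. By \eqref{L2conv} and the uniform exponential decay, $\int_0^{T_\e}\|Y^\e\|_0^2\,\rd t\to0$. Since $s_\alpha<s'<s$, for every $\eta>0$ we have
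\[
\cA(Y^\e)^2\le C\cD_{s'}(Y^\e)\le\eta\cD_s(Y^\e)+C_\eta\|Y^\e\|_0^2 .
\]
It follows that $\|\cA(Y^\e)\|_{L^2(0,T_\e)}\to0$. As $\cA$ is a seminorm, for small $\e$ we obtain
\[
\|\cA(U^\e)\|_{L^2(0,T_\e)}\le M+\tfrac12,\qquad\sup_{t<T_\e}\e\|U^\e\|_{H^s}\le\e\sqrt K\le\frac\delta4 .
\]
Both inequalities in \eqref{boot} are thus strict. Moreover, $\|U^\e\|_{H^{s+2}}$ is bounded on $[0,T_\e)$ for each $\e$, by Proposition \ref{prop:apriori}. If $T_\e<T$, Lemma \ref{lem:loc} would contradict the maximality of $T_\e$. Hence $T_\e=T$.

The estimate \eqref{unif} now follows from Proposition \ref{prop:apriori}, \eqref{boot} and \eqref{moser}. The convergence \eqref{conv} follows from \eqref{L2conv} and interpolation. This proves Proposition \ref{prop:conv}.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The assertion about $v$ for $d=2$ is Proposition \ref{prop:res}(iv). If $\alpha\ge\frac12$, Proposition \ref{prop:high} shows that $T_*\ge T$ and that $W$ is bounded in $H^s$ on $[0,T)$. If $\alpha<\frac12$ and $\eta_0$ is small, Lemma \ref{lem:crit} bounds $\|b\|_s$ on $[0,T_*)$, and the same conclusion follows from Proposition \ref{prop:res}(i). It remains to apply Proposition \ref{prop:conv}.
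\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\eta_0$ small enough for Proposition \ref{prop:res}(iv). Suppose that the theorem fails for some $R$. Then for each $j$ there are $\e_j\le1/j$ and data satisfying the hypotheses for which the conclusion, with $C=j$, is false. A subsequence of these data converges to some $W_0\in H^s$. If $d\ge3$, then $\|v_0\|_{H^s}\le\eta_0$ by lower semicontinuity. In either case $v$ is global and bounded in $H^s$, and so is $W$, by Proposition \ref{prop:high}. Proposition \ref{prop:conv} with $T=\infty$ shows that the conclusion holds, with a fixed constant, for all large $j$ in the subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Choose $p$ such that the profile $f$ of $Z$ in the direction $p$ is not zero. The continuous function $J[f]$ has zero mean and, by \eqref{psi1}, does not vanish identically. Hence $J[f](\theta_0)>0$ for some $\theta_0$. For the datum $W_0=(0,v_0)+AZ$, the number $J_0$ in Proposition \ref{prop:low} equals $AJ[f](\theta_0)$, whereas the threshold there is $O(\sqrt A)$. Thus $T_*\le C/A$ for large $A$. Since $T_v$ does not depend on $A$, we also have $T_*<T_v$ for large $A$.

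By Proposition \ref{prop:res}(i), $\|b\|_s$ is then unbounded on $[0,T_*)$. By Lemma \ref{lem:crit}, so is $\|b\|_\sigma$ for every $\sigma>\frac32-2\alpha$. Proposition \ref{prop:conv} applies on $[0,T)$ for every $T<T_*$. By \eqref{conv} and the lower semicontinuity of the $H^\sigma$ norm,
\[
\liminf_{\e\to0}\Big\|\Big(\sqrt\gamma\,\frac{\rho^\e-1}\e,\ u^\e\Big)(t)\Big\|_{H^\sigma}\ge\|W(t)\|_\sigma\ge2\|b(t)\|_\sigma\qquad\text{for each }t<T_* .
\]
This gives \eqref{infl}.
\end{proof}

\end{document}
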